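\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\gw}{\underline{c}}
\newcommand{\cyl}{\overline{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmax}{\widetilde{\max}}
\newcommand{\ev}{{\rm ev}}

\begin{document}

\title{Symplectic Barriers: Affine Subspaces and Fine Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the Gromov width of the $2n$-ball with an arbitrary affine subspace removed. All normalized capacities take the same value, except for Lagrangian subspaces with $n\ge3$, where they can differ. We also prove a conjecture of Haim-Kislev, Hind and Ostrover: the Gromov width of the complement of a fine grid of codimension-two subspaces tends to their K\"ahler angle. For a square grid we determine the first-order term in the mesh, for every capacity.
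\end{abstract}

\section{Introduction and Results}

A submanifold is a \emph{barrier} if deleting it lowers a symplectic capacity of the ambient manifold. Lagrangian barriers were discovered by Biran~\cite{B}, and symplectic ones by Haim-Kislev, Hind and Ostrover~\cite{HKHO1}. Let $B^{2n}(a)=\{\pi|z|^2<a\}\subset\C^n$ and $Z^{2n}(a)=B^2(a)\times\C^{n-1}$, with the form $\omega=\sum dx_j\wedge dy_j$. Throughout, $n\ge2$.

\begin{definition}
A (normalized) \emph{symplectic capacity} assigns a number $c(M,\omega)\in[0,\infty]$ to each $2n$-dimensional symplectic manifold. It is monotone under symplectic embeddings, scales by $|\alpha|$ when $\omega$ is multiplied by $\alpha\neq0$, and equals $1$ on $B^{2n}(1)$ and on $Z^{2n}(1)$.
\end{definition}

By Gromov's theorem~\cite{Gr}, the Gromov width $\gw(M)$, the supremum of the $a$ for which $B^{2n}(a)$ embeds in $M$, is a capacity. So is the cylindrical capacity $\cyl(M)$, the infimum of the $a$ for which $M$ embeds in $Z^{2n}(a)$. Every capacity lies between these two.

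A codimension-two subspace with orthonormal normals $n_1,n_2$ has \emph{K\"ahler angle} $t=|\omega(n_1,n_2)|$. Let $E_t$ be such a linear subspace, and put $s=\sqrt{1-t^2}$. The main theorem of~\cite{HKHO2}, which answered a question of Sackel, Song, Varolgunes and Zhu~\cite{SSVZ}, is that $c(B^{2n}(1)\setminus E_t)=\frac{1+t}2$ for every capacity. Our first result removes the restrictions on the position and on the codimension of the subspace. For $0\le d<s$ let
\[
\Gamma(t,d)=1-\frac1\pi\left(\arccos\frac ds-d\sqrt{s^2-d^2}-t(1-d^2)\arccos\frac{td}{s\sqrt{1-d^2}}\right),
\]
and for $d\ge s$ let $\Gamma(t,d)=1$.

\begin{theorem}\label{thm-affine}
Let $V\subsetneq\R^{2n}$ be an affine subspace at distance $d/\sqrt\pi$ from the origin, and let $c$ be any symplectic capacity.
\begin{enumerate}
\item[(i)] If $V$ has codimension two and K\"ahler angle $t$, then $c(B^{2n}(1)\setminus V)=\Gamma(t,d)$.
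\item[(ii)] If $V$ is coisotropic, then $\gw(B^{2n}(1)\setminus V)=\Gamma(0,d)$. The same holds for $c$, unless $V$ is Lagrangian and $n\ge3$.
\item[(iii)] In all other cases $c(B^{2n}(1)\setminus V)=1$.
\end{enumerate}
\end{theorem}

Since $\Gamma(t,0)=\frac{1+t}2$, the theorem of~\cite{HKHO2} is the case $d=0$ of (i). In general, a codimension-two subspace is a barrier exactly when $t^2+d^2<1$. For linear Lagrangian subspaces, the Gromov width in (ii) goes back to~\cite{B}, and the cylindrical capacity for $n=2$ to~\cite{SSVZ}. Lagrangian barriers in other domains are studied in~\cite{V}.

\medskip

We turn to families of parallel subspaces. For a lattice $\Lambda\subset E_t^\perp$, consider the grid $E_t+\eps\Lambda$. It is shown in~\cite{HKHO2} that the Hofer--Zehnder and cylindrical capacities of its complement in $B^{2n}(1)$ tend to $t$ as $\eps\to0$. The same is conjectured there for the Gromov width, which is bounded below by an explicit function $f(t)\ge t-0.07$. We prove the conjecture.

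\begin{theorem}\label{thm-width}
Let $0<t<1$. If $\Sigma$ is a finite union of translates of $E_t$, then $\gw(B^{2n}(1)\setminus\Sigma)\ge t$. For every lattice $\Lambda\subset E_t^\perp$ and every capacity $c$,
\[
t\le c\bigl(B^{2n}(1)\setminus(E_t+\eps\Lambda)\bigr)\le t+O(\eps).
\]
\end{theorem}

For the square grid $\Sigma^t_\eps=E_t+\eps(\Z n_1+\Z n_2)$ we find the exact rate of convergence.

\begin{theorem}\label{thm-rate}
Let $0<t<1$. For every symplectic capacity $c$, as $\eps\to0$,
\[
c(B^{2n}(1)\setminus\Sigma^t_\eps)=t+(2+\sqrt2)\sqrt{\frac{1-t^2}{\pi}}\;\eps+o(\eps).
\]
\end{theorem}

The number $2+\sqrt2$ is the perimeter of half a unit square. It enters the upper bound through Steiner's formula, and the lower bound through an ample class on a toric surface blown up at two points.

Finally, the exception in Theorem~\ref{thm-affine}(ii) cannot be dropped. Deleting $\R^n$ halves the Gromov width of the ball, and yet:

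\begin{theorem}\label{thm-lagrangian}
If $n\ge3$ and $n\ne4$, then $\cyl(B^{2n}(1)\setminus\R^n)=1$.
\end{theorem}

We do not determine $\cyl(B^8(1)\setminus\R^4)$, the cylindrical capacity for non-central Lagrangian subspaces with $n\ge3$, or the capacities of a grid complement at a fixed small $\eps$.

\section{The Complement of an Affine Subspace}\label{sec-affine}

This section is devoted to Theorem~\ref{thm-affine}. The lower bounds are in Propositions~\ref{prop-lower} and~\ref{prop-flexible}, and the upper bounds in Proposition~\ref{prop-upper}. Here and in Section~\ref{sec-grid} we rescale and work in the unit ball $\B=B^{2n}(\pi)$. Thus $V$ is at distance $d$ from the origin, and capacities are multiplied by $\pi$.

Write $\omega_w$ for the standard form in complex coordinates $w$. In the orthonormal coordinates
\[
U=sx_1+tx_2+iy_2,\qquad Z=tx_1-sx_2+iy_1,\qquad v=(z_3,\dots,z_n),
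\]
we have
\begin{equation}\label{eq-omega}
\omega=t(\omega_U+\omega_Z)+s\sigma+\omega_v,\qquad \sigma={\rm Im}(dU\wedge dZ).
\end{equation}
Up to a unitary map, $E_t=\{Z=0\}$ (see~\cite[Section 2]{HKHO2}). The maps $(U,Z)\mapsto(e^{i\theta}U,e^{-i\theta}Z)$ are unitary, so in case (i) we may assume
\[
V=\{Z=-d\}=H\cap\{sx_2-tx_1=d\},\qquad H=\{y_1=0\}.
\]
For $t>0$, the substitution $W=U-\frac st\bar Z$ turns \eqref{eq-omega} into the split form
\begin{equation}\label{eq-split}
\omega=t\,\omega_W+t^{-1}\omega_Z+\omega_v .
\end{equation}

Let $R$ be the projection of $\B\cap H\cap\{sx_2-tx_1<d\}$ to the $z_2$-plane. It is the open convex set
\[
R=\bigl\{|z_2|<1:\ sx_2-t\sqrt{1-|z_2|^2}<d\bigr\}.
\]
Its area is $\pi\Gamma(t,d)$. Indeed, for $d\ge s$ it is the unit disc. For $d<s$, its complement in the disc is the circular segment $\{x_2\ge d/s\}$ minus, if $t>0$, the projection of $V\cap\B\cap\{x_1\ge0,\ v=0\}$. The latter set is the smaller segment cut from a disc of radius $\sqrt{1-d^2}$ by a chord at distance $td/s$ from the centre, and the projection multiplies its area by $t$. Subtracting the two areas gives the formula.

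\begin{proposition}\label{prop-lower}
In case (i), and in case (ii) with $t=0$, one has $\gw(\B\setminus V)\ge\pi\Gamma(t,d)$.
\end{proposition}

\begin{proof}
We may assume $(t,d)\ne(0,0)$, since the remaining case follows by using slightly smaller balls centred off $V$. Then $0\in R$. Let $\|\cdot\|_R$ be the gauge function of $R$, and let
\[
Y=\{|z_1|^2+\|z_2\|_R^2+|v|^2<1\}\subset\B .
\]
Choose a smooth convex domain $R'$ with $0\in R'\subset R$, of area $\pi\gamma$ close to that of $R$. In the coordinates $(\theta,r^2/2)$, the cotangent lift of a suitable circle diffeomorphism is a homogeneous area-preserving map from the disc of radius $\sqrt\gamma$ onto $R'$. It is generated by a Hamiltonian that is homogeneous of degree two. Cutting this Hamiltonian off near $0$ gives a uniformly close symplectomorphism $\varphi$ of $\C$, so that $\|\varphi(z)\|_R^2\le|z|^2/\gamma+\delta$ with $\delta$ as small as we like. Applying $\varphi$ in the $z_2$-coordinate, we embed a closed ball of any capacity less than $\pi\gamma$ in $Y$. Call its image $K$.

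If $t=0$, then $K\subset\{x_2<d\}$. This settles case (ii), because up to a unitary map $V$ lies in $\{x_2=d\}$.

In case (i) we push along the characteristics of $H$, as in~\cite{HKHO2}. Take $\varrho<1$ with $K\subset\varrho Y$. A point of $K\cap H$ has $z_2\in\lambda R$, where $\lambda=\sqrt{\varrho^2-|v|^2}$. Hence
\[
sx_2-t\sqrt{\lambda^2-|z_2|^2}<\lambda d\le d .
\]
So the chord of $\varrho\B$ through this point in the direction $\partial_{x_1}$ has its upper endpoint in $\{sx_2-tx_1<d\}$. Let $\chi$ be smooth, positive on $\varrho\B$ and zero elsewhere. The Hamiltonian flow of $\chi y_1$ preserves $H$ and its complement, and on $H$ it is the flow of $\chi\partial_{x_1}$. By compactness, after a long time it carries $K\cap H$ into $\{sx_2-tx_1<d\}$, and hence $K$ into $\B\setminus V$.
\end{proof}

\begin{proposition}\label{prop-flexible}
If $V$ has codimension at least three and is not coisotropic, then $\gw(\B\setminus V)=\pi$.
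\end{proposition}

\begin{proof}
The symplectic orthogonal of the direction of $V$ contains a non-isotropic three-dimensional subspace. By enlarging $V$, we may therefore assume that it has codimension three and that $\omega|_V$ has one-dimensional kernel. Choose unitary coordinates in which $\partial_{x_1}$ spans this kernel. Then $V=\{y_1=y_0\}\times E$, where we may take $y_0\ge0$, and $E\subset\C^{n-1}$ is symplectic of codimension two. Write $E=\{z=0\}$, where $z$ is one complex coordinate of an affine Darboux system on $\C^{n-1}$.

The function $h={\rm Im}(e^{-iNx_1}z)$ vanishes on $V$. Along its Hamiltonian trajectory from $p\in V$, one has $z=re^{iNx_1}$ and $y_1=y_0+Nr^2/2$ at time $r$, and the other coordinates are constant. The trajectory is thus within $Cr$ of $p+\frac12Nr^2\partial_{y_1}$, with $C$ independent of $N$ and $p$. The norm of this last point is nondecreasing in $r\geq0$, since $y_0\ge0$.

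Given a small $\delta>0$, take $r_0=\delta/C$ and $N=4/r_0^2$. Let $\chi:\C^n\to[0,1]$ be supported in $\B$ and equal to $1$ on $(1-\delta)\B$. Up to time $r_0$, the flow of $\chi h$ moves $p\in V$ along the same trajectory, with $r\le r_0$. At some moment the point is outside $(1-\delta)\B$, since otherwise it would reach $r=r_0$, which lies outside $\B$. From that moment on its norm is at least $1-3\delta$. So the inverse of the time-$r_0$ map embeds $(1-3\delta)\B$ in $\B\setminus V$.
\end{proof}

The upper bounds use the usual suspension construction.

\begin{lemma}\label{lem-suspension}
Let $\phi_\xi$ be a smooth family of symplectic embeddings of a convex domain of $\C^k$ into $\C^k$, with $\xi$ in an interval or a circle. There is a function $h(w,\xi)$ such that
\[
(w,\xi,p)\mapsto(\phi_\xi(w),\xi,p+h(w,\xi))
\]
preserves $\omega+d\xi\wedge dp$, and $h(\cdot,\xi)=0$ whenever $\partial_\xi\phi_\xi\equiv0$.
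\end{lemma}

\begin{proof}
The map $(w,\xi)\mapsto\phi_\xi(w)$ pulls $\omega$ back to a closed form $\omega+\alpha_\xi\wedge d\xi$, so each $\alpha_\xi$ is closed. Let $h(\cdot,\xi)$ be its primitive vanishing at a fixed point.
\end{proof}

\begin{proposition}\label{prop-upper}
In case (i), $\cyl(\B\setminus V)\le\pi\Gamma(t,d)$. In case (ii), $\gw(\B\setminus V)\le\pi\Gamma(0,d)$, and the same bound holds for $\cyl$ unless $V$ is Lagrangian and $n\ge3$.
\end{proposition}

\begin{proof}
Consider case (i) with $t>0$. On $\B\setminus V$ write $Z=-d+re^{i\theta}$ with $r>0$. The Euclidean motion $\phi_\theta(W)=e^{i\theta}W-i\frac std\sin\theta$ satisfies
\[
\phi_\theta(W)=U'-\tfrac stZ',\qquad U'=e^{i\theta}U,\quad Z'={\rm Re}(e^{-i\theta}Z)=r-d\cos\theta>-d .
\]
So $\phi_\theta(W)$ is the $W$-coordinate of a point of $\B\cap H\cap\{sx_2-tx_1<d\}$. On $H$ one has $W=x_2/t+iy_2$, and these values therefore form a copy of $R$ with respect to $t\omega_W$. Since $t^{-1}\omega_Z=d\theta\wedge d(-r^2/2t)$, Lemma~\ref{lem-suspension} and \eqref{eq-split} embed $\B\setminus V$ in a bounded subset of $R\times T^*S^1\times\C^{n-2}$. Bounded subsets of $T^*S^1$ embed in $\C$, and $R$ is symplectomorphic to a disc. The bound follows.

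Now let $V$ be coisotropic of codimension $k$. This includes case (i) with $t=0$. Up to a unitary map $V=\{x=p\}$, where $x=(x_1,\dots,x_k)$ and $|p|=d$. Write $x=p+r\theta$ with $r>0$ and $\theta\in S^{k-1}$. The momentum dual to $r$ is $\langle y,\theta\rangle$, where $y=(y_1,\dots,y_k)$. Since $|d-r|\le|x|$, the point $(d-r)+i\langle y,\theta\rangle$ lies in the set $R$ for $t=0$. Hence $\B\setminus V$ embeds in $R\times T^*S^{k-1}\times\C^{n-k}$.

If $k<n$, the product of the last two factors embeds in $\C^{n-1}$, because $T^*S^{k-1}\times\C\cong T^*(\R^k\setminus0)\subset\C^k$. If $k=n=2$, we argue as above. If $k=n\ge3$, we use the theorem of Lalonde and McDuff~\cite{LM} that $\gw(B^2(a)\times M)\le a$ for every symplectic manifold $M$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-affine}}]
Combine Propositions~\ref{prop-lower}, \ref{prop-flexible} and~\ref{prop-upper} with $\gw\le c\le\cyl$.
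\end{proof}

\section{The Complement of a Grid of Subspaces}\label{sec-grid}

Here we prove Theorems~\ref{thm-width} and~\ref{thm-rate}. Fix $0<t<1$. We first bound the cylindrical capacity from above. We then construct balls by deforming $\omega$ to a form with a logarithmic pole. A radial deformation gives Theorem~\ref{thm-width}, and a correction at the scale of the mesh gives Theorem~\ref{thm-rate}.

The upper bound refines the observation of~\cite{HKHO1} that area can be added at the punctures of the $Z$-plane.

\begin{proposition}\label{prop-triangles}
Let $P$ be the vertex set of a finite triangulation of a polygon whose interior contains the closed unit disc. Then, with the maximum taken over the triangles,
\[
\cyl(\B\setminus\{Z\in P\})\le\max_T\Bigl(\pi t+s\,{\rm perimeter}(T)+\tfrac{s^2}t\,{\rm area}(T)\Bigr).
\]
\end{proposition}

\begin{proof}
It suffices to treat $n=2$ and take the product with $\C^{n-2}$. We use \eqref{eq-split}. Let $a$ exceed the right-hand side.

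Compose finitely many maps of the form $r\mapsto\sqrt{r^2+r_0^2}$ in polar coordinates, one for each puncture. This gives an area-preserving embedding of $\C\setminus P$, uniformly close to the identity, whose image misses a closed disc near each point of $P$. Move the vertices to the centres of these discs, and let $G$ be the open polygon with the discs removed. It now suffices to embed the set
\[
\{(W,Z):\ Z\in G,\ |W+\tfrac st\bar Z|<1+\delta\}
\]
in $Z^4(a)$, where $\delta$ and the displacement of the vertices are arbitrarily small.

Over a triangle $T$, the coordinate $W$ lies in $-\frac st\bar T+\{|W|\le1+\delta\}$. By Steiner's formula, this set has a convex neighbourhood $O_T$ of $t\omega_W$-area less than $a$. Choose a symplectic embedding $\phi_T:O_T\to B^2(a)$.

Around each interior edge $e=T\cap T'$ choose a thin rectangle $\{|\xi|\le\delta',\ |p|\le\ell_e\}$, in Darboux coordinates for $t^{-1}\omega_Z$, whose short sides lie inside the two discs at the ends of $e$. We take the rectangles pairwise disjoint, and so thin that over each of them $W$ lies in a compact convex subset of $O_T\cap O_{T'}$. Area-preserving embeddings of a closed disc into an open disc form a connected space. So on this subset $\phi_T$ and $\phi_{T'}$ are joined by a path $\phi_\xi$ of embeddings into $B^2(a)$, constant near $\xi=\pm\delta'$.

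Over the rectangles use the map of Lemma~\ref{lem-suspension}. Its image lies in $B^2(a)\times\{|\xi|\le\delta',\ |p|\le M\}$ for some $M$. Over the rest of each triangle $T$ use $\phi_T\times{\rm Id}$. These maps agree near $\xi=\pm\delta'$.

It remains to make room for the longer rectangles. Prolong each rectangle slightly inside the removed discs, and enlarge the area form of the plane inside these discs so that the prolongations become copies of $\{\ell_e\le|p|\le M\}$. We obtain an injective symplectic map into the product of $B^2(a)$ with a plane carrying a modified area form. This plane is symplectomorphic to $\C$.
\end{proof}

For the lower bounds we adapt the method of McDuff and Polterovich~\cite{MP} for producing balls from K\"ahler forms. The key point is to use the complex structure $I$ with coordinates $(U,Z,v)$, which is only tamed by $\omega$. All translates of $E_t$ are $I$-complex, and $\B$ is round in these coordinates.

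Normalize $dd^c=\frac i{2\pi}\partial\bar\partial$. Then $(\C^n,a\,dd^c\log(1+|\zeta|^2))$ is symplectomorphic to $B^{2n}(a)$ by a radial map. Let $\rmax$ be a regularized maximum~\cite[Lemma I.5.18]{D}. It is smooth, preserves plurisubharmonicity, and equals the maximum when its two arguments differ by at least $1$.

Let $\Sigma$ be a finite union of translates of $E_t$ with $0\notin\Sigma$. Call a symplectic form $\Omega$ on $\varrho\B\setminus0$ \emph{admissible of weight} $a>0$ if
\begin{itemize}
\item $\Omega=\omega$ near the boundary, and $\Omega$ is nondegenerate on $\Sigma$;
\item near $0$, in some linear complex coordinates $\zeta$, one has $\Omega=\eta+dd^c\Psi$. Here $\eta$ is a constant taming form, and $\Psi$ is plurisubharmonic, smooth off $0$, and satisfies $\Psi\le a\log|\zeta|^2+{\rm const}$.
\end{itemize}

The basic example is as follows. Let $\omega_I=\omega_U+\omega_Z+\omega_v$, $0<t'<t$ and $0<b<\varrho^2$. Choose a smooth function $k$ on $(0,\infty)$ such that $rk'(r)$ is nondecreasing, equals $b$ for $r\le b$, and equals $r$ near $r=\varrho^2$. With respect to $I$, set
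\[
\Omega_b=(\omega-t'\omega_I)+\pi t'\,dd^c\,k(|U|^2+|Z|^2+|v|^2).
\]
Since $\sigma$ vanishes on $I$-complex lines, the first term tames $I$ by \eqref{eq-omega}. The second term is semipositive. Hence $\Omega_b$ tames $I$ and is admissible of weight $\pi t'b$.

\begin{lemma}\label{lem-pole}
Suppose that a form of weight $a$ is joined to some $\Omega_b$ by a path of admissible forms, along which $\zeta,\eta,\Psi$ and the weight vary smoothly, with uniform constants. Then $B^{2n}(a')$ embeds symplectically in $\varrho\B\setminus\Sigma$ for every $a'<a$. If all the data depend smoothly on a parameter in a compact interval, so does the embedding.
\end{lemma}

\begin{proof}
Along the path choose a smoothly varying $a''>0$ smaller than the weight, with $a''>a'$ at the end. On a small ball around $0$ that misses $\Sigma$, replace $\Psi$ by
\[
\rmax\bigl(\Psi,\ a''\log(|\zeta|^2+r^2)-C\bigr),\qquad 0<r\le1 .
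\]
For large $C$ this equals $\Psi$ near the boundary of the small ball. It equals the second argument on a neighbourhood of $0$ that does not depend on $r$. The new forms are taming on the small ball, so they are symplectic on all of $\varrho\B$.

Under $\zeta\mapsto r\zeta$, the last form of the path becomes $r^2\eta+a''dd^c\log(1+|\zeta|^2)$, on balls that exhaust $\C^n$ as $r\to0$. By Moser's stability argument, for small $r$ it contains a copy of $B^{2n}(a')$ disjoint from $\Sigma$.

The first form of the path tames $I$, and so does the segment joining it to $\omega$. We thus have a path $\Omega^\tau$ of smooth symplectic forms that starts at $\omega$, is constant near the boundary, and is nondegenerate on $\Sigma$. Write $\partial_\tau\Omega^\tau=d\beta_\tau$ with $\beta_\tau$ compactly supported. By subtracting the differential of a compactly supported function that vanishes on $\Sigma$, arrange that $\beta_\tau$ vanishes on the $\Omega^\tau$-orthogonal of $T\Sigma$. Then Moser's vector field is tangent to $\Sigma$, and its flow carries the ball back into $(\varrho\B\setminus\Sigma,\omega)$. Each step can be made smoothly in a compact parameter.
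\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-width}}]
Pass to a ball of radius $\varrho$ close to $1$, centred off $\Sigma$. Apply Lemma~\ref{lem-pole} to the constant path $\Omega_b$, with $t'b$ close to $t$. This gives the lower bound. The upper bound follows from Proposition~\ref{prop-triangles}.
\end{proof}

We now prepare the correction at the scale of the mesh. For $0<\rho<1$, let $g:[0,\infty)\to[0,\rho)$ be a diffeomorphism with $g(r)=r$ near $0$, and put $G(u)=g(|u|)u/|u|$. On $\{|U|<\rho\}\times\C$, with coordinates $(U,X)$, let
\[
\varpi={\rm Im}(dU\wedge dX).
\]
Define $u$ and $Y$ by $U=G(u)$ and $u=-i\bar Y$. Write $X=X_1+iX_2$ and $Y=Y_1+iY_2$, and let $J$ be the complex structure with coordinates $\zeta_j=X_j+iY_j$. Then $\varpi$ is K\"ahler:
\[
\varpi=dd^c\psi,\qquad \psi=4\pi\int_0^{|Y|}g(r)\,dr .
\]
Moreover, $X+\bar u=\zeta_1+i\zeta_2$ and $\bar X-u=\zeta_1-i\zeta_2$ are $J$-holomorphic.

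The next lemma uses a real structure to keep a family of planes Lagrangian, as is done in real packing problems~\cite{R}.

\begin{lemma}\label{lem-local}
Let $0<a<2+\sqrt2$ be rational, and let $q=q_1+iq_2$ satisfy $q_1,q_2,q_1\pm q_2\notin\Z$. There are $\rho<1$, $\mu\in(0,1)$ and a compactly supported function $\varphi$ on $\{|U|<\rho\}\times\C$, smooth off the origin, such that with respect to $J$:
\begin{enumerate}
\item[(a)] $\varphi\le a\log(|U|^2+|X|^2)+{\rm const}$ near the origin;
\item[(b)] $dd^c\varphi\ge-(1-\mu)\varpi$;
\item[(c)] $dd^c\varphi$ restricts to zero on each plane $\{X=p\}$ with $p\in\Z^2-q$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a translation we may place the pole at $(U,X)=(0,q)$ and the planes over $\Z^2$. Put $w_j=e^{-\pi i\zeta_j}$, and let $w^0\in(\C^*)^2$ be the image of the pole.

Choose $r_0\in(1.91,2)$ with $r_0(2+\sqrt2)>2a$. Choose a rational polygon $\Delta$ with smooth normal fan that contains the disc of radius $r_0$ and lies in a disc of radius $2\rho'<2$, both centred at $0$. Let $h_\Delta$ be its support function. The associated toric surface carries the ample $\mathbb Q$-divisor $L_\Delta=\sum h_\Delta(\nu)D_\nu$, where $\nu$ runs over the primitive outer normals. Blow up $w^0$ and $\bar w^0$, with exceptional curves $E_1,E_2$. We claim that
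\[
L=L_\Delta-a(E_1+E_2)
\]
is ample.

For each choice of three of the four monomials $1,w_1,w_2,w_1w_2$, take a nonzero linear combination $f_j$ of them vanishing at $w^0$ and $\bar w^0$. By the assumption on $q$, none of $w_1,w_2,w_1w_2^{\pm1}$ is real at $w^0$, so all three coefficients are nonzero. Hence $\{f_j=0\}\subset(\C^*)^2$ is a smooth thrice-punctured sphere. Let $C_j$ be the proper transform of its closure.

At the three punctures, $w^m$ has poles of orders $\langle m,\nu_k\rangle$, where $\nu_1,\nu_2,\nu_3$ are the primitive outer normals of the Newton triangle of $f_j$. Their lengths are $1,1,\sqrt2$. Therefore
\[
L\cdot C_j=\sum_kh_\Delta(\nu_k)-2a\ge r_0(2+\sqrt2)-2a>0 .
\]
The Newton polygon of $f_1f_2f_3f_4/(w_1w_2)^2$ is the octagon $O$ with vertices $(\pm2,\pm1)$ and $(\pm1,\pm2)$. Hence
\[
L\equiv\frac a4\sum_jC_j+\sum_\nu\Bigl(h_\Delta(\nu)-\frac a4h_O(\nu)\Bigr)D_\nu .
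\]
All coefficients are positive, because $a\sqrt5/4<1.91$. The class $L$ is positive on the curves $C_j$, $D_\nu$ and $E_k$. Any other irreducible curve meets some $D_\nu$, since the torus is affine, so $L$ is positive on it as well. The same decomposition gives $L^2>0$. The claim now follows from the Nakai--Moishezon criterion~\cite[Theorem V.1.10]{H}.

Choose $N$ such that $NL$ is integral and base point free. Its sections are the Laurent polynomials with exponents in $N\Delta$ that vanish to order at least $Na$ at $w^0$ and $\bar w^0$. This space has a basis $F_k$ with real coefficients. The plurisubharmonic function
\[
\Psi=\tfrac1N\log\sum_k|F_k(w)|^2
\]
is $2\Z^2$-periodic in $X$. It is smooth except for poles of weight at least $a$ at the points $Y=0$, $X\in\pm q+2\Z^2$. It satisfies $\Psi\le4\pi\rho'|Y|+{\rm const}$, and it is invariant under $X\mapsto2p-X$ for all $p\in\Z^2$.

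Choose $\rho<1$ and $\mu>0$ with $(1-2\mu)\rho>\rho'$. On $\{|Y|\ge1\}$ replace $\Psi$ by $\rmax(\Psi,(1-2\mu)\psi-C)$, with $C$ so large that nothing changes near $|Y|=1$. In small neighbourhoods of all poles other than $q$, replace $\Psi$ by $\rmax(\Psi,-C')$ with one large constant $C'$. For the modified function put $\varphi_0=\Psi-(1-2\mu)\psi+C$. Then:
\begin{itemize}
\item $\varphi_0$ vanishes for large $|Y|$, and $dd^c\varphi_0\ge-(1-2\mu)\varpi$;
\item $\varphi_0$ is $C^1$-bounded outside a neighbourhood of the pole;
\item $\partial\varphi_0/\partial X_j=0$ over $\Z^2$.
\end{itemize}

Finally, let $\varphi=\varphi_0\prod_j\chi_0(\lambda(X_j)/M)$, where $\lambda(x)=x-\frac1{2\pi}\sin2\pi x$ and $\chi_0$ is a cutoff function equal to $1$ near $0$. The first two derivatives of the product are $O(1/M)$, so (a) and (b) hold for large $M$. Since $\lambda'$ vanishes on $\Z$, we still have $\partial\varphi/\partial X_j=0$ over $\Z^2$. Thus $d^c\varphi$ restricts to zero on these planes, which gives (c).
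\end{proof}

It remains to add the weight from Lemma~\ref{lem-local} to the weight of $\Omega_b$. The construction is an explicit form of symplectic inflation: at the scale of the mesh, the pole term of $\Omega_b$ is concentrated along a surface, which we bend into a $J$-holomorphic curve.

\begin{proposition}\label{prop-rate}
As $\eps\to0$, one has $\gw(\B\setminus\{Z\in\eps\Z^2\})\ge\pi t+(2+\sqrt2)s\eps+o(\eps)$.
\end{proposition}

\begin{proof}
Fix $a$, $q$ and the data of Lemma~\ref{lem-local}. Below, $\eps$ is small, and implied constants depend only on these data and on $t$. Move the origin to the point $(U,Z,v)=(0,\eps q,0)$, and work in the ball of radius $\varrho=1-\eps|q|$. With $X=Z/\eps$, the grid becomes $\Sigma=\{X\in\Z^2-q\}$, and $\sigma=\eps\varpi$.

We start with $n=2$. Put
\[
\kappa=\eps^{3/2},\qquad t'=t-\kappa,\qquad \omega_0=\omega-t'\omega_I=\kappa\omega_I+s\sigma .
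\]
Fix $\rho<\rho_1<\rho_2<1$, and let $\rho_2^2<b<\varrho^2$. For a complex $1$-form $\gamma$ write $\theta_\gamma=\frac i2\gamma\wedge\bar\gamma$. For a pair of complex functions $A=(A_1,A_2)$ let
\[
\Theta_A=\frac{t'b\;\theta_\gamma}{|A|^4},\qquad \gamma=A_2\,dA_1-A_1\,dA_2 .
\]
This is the pull-back of $\pi t'b\,dd^c\log|\zeta|^2$ under $A$. It is closed, and $\Theta_A^2=0$. On $\sqrt b\,\B$ we have $\Omega_b=\omega_0+\Theta_{(U,Z)}$.

If $\gamma=\gamma_1dU+\gamma_2dZ+\gamma_3d\bar U+\gamma_4d\bar Z$, then $\theta_\gamma$ restricts to $(|\gamma_1|^2-|\gamma_3|^2)\omega_U$ on the planes $\{Z={\rm const}\}$, and
\begin{equation}\label{eq-wedge}
\frac{\theta_\gamma\wedge\omega_0}{\omega_U\wedge\omega_Z}
=\kappa\bigl(|\gamma_1|^2+|\gamma_2|^2-|\gamma_3|^2-|\gamma_4|^2\bigr)+2s\,{\rm Re}(\gamma_2\bar\gamma_3-\gamma_1\bar\gamma_4).
\end{equation}

Choose the following three functions, independently of $\eps$.
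\begin{itemize}
\item A cutoff function $\chi(U,Z)$, equal to $1$ on $\rho_1\B$ and supported in $\rho_2\B$.
\item A cutoff function $m(U,X)$, equal to $1$ on a neighbourhood $\mathcal O$ of the origin. Its support is so small that it misses $\Sigma$, and that $U=u$ and $G(\bar X)=\bar X$ on it. Let $\mathcal K={\rm supp}\,m\cup{\rm supp}\,\varphi$.
\item A function $f(X)=S(|X|)/X$, where $S$ is smooth, nondecreasing and eventually constant. We require $S(r)\le rg(r)$, with equality on an initial interval so long that $f=G(\bar X)$ near $\mathcal K$.
\end{itemize}
Then $|f|\le\rho$, and $f_{\bar X}=S'(|X|)/(2|X|)$ is bounded and nonnegative.

For $\tau_1,\tau_2,\tau_3\in[0,1]$, define on $\sqrt b\,\B$
\[
A=\bigl(U-\tau_1\chi f(X),\ Z+\tau_2\eps m\bar U\bigr),\qquad
\Omega=\omega_0+\tau_3s\eps\,dd^c\varphi+\Theta_A,
\]
where $dd^c\varphi$ is taken with respect to $J$. Extend $\Omega$ by $\Omega_b$. Starting from zero, we raise first $\tau_1$, then $\tau_2$, and then $\tau_3$ to $1$. Along this path $A$ vanishes only at the origin. We check in three steps that the path is admissible.

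\medskip
{\it Step 1. The pole.} On $\mathcal O$ we have $A=(U-l\bar Z,Z+k\bar U)$ with $0\le l,k\le1/\eps$. Use $A$ as linear complex coordinates. Every complex line is the kernel of some $\gamma=\alpha\,dA_1+\beta\,dA_2$. For this $\gamma$, with $s$ replaced by any $s'\in[\mu s,s]$, the right-hand side of \eqref{eq-wedge} is
\[
|\alpha|^2\bigl(\kappa(1-l^2)+2s'l\bigr)+|\beta|^2\bigl(\kappa(1-k^2)+2s'k\bigr).
\]
This is positive, because $\kappa l,\kappa k\le\sqrt\eps$. By continuity from $l=k=0$, the form $\eta=\omega_0-\tau_3(1-\mu)s\sigma$ is taming.

When $\tau_3>0$, the coordinates $A=(U-\bar X,\eps(X+\bar U))$ are $J$-holomorphic on $\mathcal O$. So in all cases $\Omega=\eta+dd^c\Psi$ on $\mathcal O$, with the plurisubharmonic function
\[
\Psi=\pi t'b\log|A|^2+\tau_3s\eps\bigl(\varphi+(1-\mu)\psi\bigr).
\]
Thus $\Omega$ is symplectic on $\mathcal O\setminus0$, and its pole has weight $\pi t'b+\tau_3s\eps a$.

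\medskip
{\it Step 2. The case $\tau_2=\tau_3=0$.} Here $\Omega^2=\omega_0^2+2\Theta_A\wedge\omega_0$, with $\omega_0^2\ge2s^2\omega_U\wedge\omega_Z$, and $\omega_0|_\Sigma=\kappa\omega_U$. Also,
\[
\gamma=Z\,dU-A_1\,dZ-\tau_1\bigl(Zf\,d\chi+\chi X(f_X\,dZ+f_{\bar X}\,d\bar Z)\bigr).
\]
On $\rho_1\B$ we have $\gamma_1=Z$, $\gamma_3=0$ and $\gamma_4=-\nu Z$, where $0\le\nu=\tau_1f_{\bar X}/\eps=O(1/\eps)$. So \eqref{eq-wedge} is at least $(2s\nu-\kappa\nu^2)|Z|^2\ge0$, and $\Theta_A|_\Sigma\ge0$.

On $\sqrt b\,\B\setminus\rho_1\B$ we have $|A|\ge\rho_1-\rho$. Put $N=1+|X|$. Then $|Z|\le\eps N\le2$, $f=O(N^{-1})$, and $f_X,f_{\bar X}=O(N^{-2})$. Hence
\[
\gamma_1=O(\eps N),\qquad\gamma_2=O(1),\qquad\gamma_3=O(\eps),\qquad\gamma_4=O(N^{-1}).
\]
It follows that $\Theta_A\wedge\omega_0=O(\eps)$ and $\Theta_A|_\Sigma\ge-O(\eps^2)\omega_U$. Since $\eps^2\ll\kappa$, in both regions $\Omega^2>0$ and $\Omega|_\Sigma>0$.

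\medskip
{\it Step 3. The case $\tau_1=1$.} Outside $\mathcal K$ the form is that of Step 2, and $\mathcal O$ was treated in Step 1. On the compact set $\mathcal K\setminus\mathcal O$ we use the coordinates $(U,X)$. There $\chi=1$, and both $A_1=U-G(\bar X)$ and $\gamma'=\gamma/\eps$ are independent of $\eps$. By Lemma~\ref{lem-local}, the form $\varpi'=\varpi+\tau_3dd^c\varphi$ is K\"ahler, and
\[
\Omega=s\eps\bigl(\varpi'+O(\sqrt\eps)\bigr)+\Theta_A,\qquad
\Theta_A=\frac{t'b\,\eps^2\theta_{\gamma'}}{|A|^4},\qquad
\Omega|_\Sigma=\kappa\omega_U+\Theta_A|_\Sigma .
\]

The surface $\{A_1=0\}=\{u=\bar X\}$ is $J$-holomorphic, hence $\varpi'$-symplectic. So $\theta_{dA_1}\wedge\varpi'$ does not vanish along it. It is positive, since for $\tau_3=0$ it equals $2f_{\bar X}\,\omega_U\wedge\omega_X$. Furthermore, $\theta_{dA_1}|_\Sigma=\omega_U$, and along the surface $\gamma'=(1+\tau_2m)X\,dA_1$ with $X\ne0$.

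By compactness, there is $\delta>0$ independent of $\eps$ such that $\theta_{\gamma'}\wedge\varpi'$ and $\theta_{\gamma'}|_\Sigma$ are uniformly positive on $\{|A_1|\le\delta\}$. On this set $\Theta_A$ therefore contributes positively to $\Omega^2$ and to $\Omega|_\Sigma$. On $\{|A_1|\ge\delta\}$ we have $\Theta_A=O(\eps^2)$, which is negligible compared with $\eps$ and with $\kappa$. Thus $\Omega^2>0$ and $\Omega|_\Sigma>0$, and the path is admissible.

\medskip
Let $b_0=\varrho^2-\eps^2$, fix $0<a'<a$, and put
\[
a_*=\pi t'b_0+s\eps a'=\pi t+(sa'-2\pi t|q|)\eps+o(\eps).
\]
For $n=2$, Lemma~\ref{lem-pole} embeds $B^4(a_*)$ in $\varrho\B\setminus\Sigma$.

For $n>2$ we use a family of four-dimensional embeddings, as in~\cite{HKHO2}. Fix $\xi_0>0$ with $2\xi_0<\min(t,1-\rho_2^2)$. For $\xi\in[0,a_*/\pi]$, work in the four-ball of radius $\sqrt{\varrho^2-\xi}$, with $b=b_0-\xi>0$. Use the whole path above for $\xi\le\xi_0$, the constant path $\Omega_b$ for $\xi\ge2\xi_0$, and a smoothly varying initial part of the path in between.

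The final weight always exceeds $a_*-\pi\xi$. This is clear for $\xi\le\xi_0$. For $\xi\ge\xi_0$ it follows from $\pi(1-t')\xi_0>s\eps a'$. So Lemma~\ref{lem-pole} gives a smooth family of embeddings $\phi_\xi$ of balls slightly larger than $B^4(a_*-\pi\xi)$, whose images avoid $\Sigma$. Define $h$ as in Lemma~\ref{lem-suspension}, with the centre as base point. Then
\[
(w,v)\mapsto\bigl(\phi_{|v|^2}(w),\ e^{2ih(w,|v|^2)}v\bigr)
\]
embeds $B^{2n}(a_*)$ symplectically in $\varrho\B\setminus\Sigma$.

Since $q$ can be taken arbitrarily small and $a'$ arbitrarily close to $2+\sqrt2$, the proposition follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-rate}}]
After rescaling to $\B$, the mesh is $\sqrt\pi\,\eps$. Proposition~\ref{prop-rate} gives the lower bound. For the upper bound, cut each square of the grid along a diagonal and apply Proposition~\ref{prop-triangles}.
\end{proof}

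\section{The Complement of a Lagrangian Subspace}

In this last section we prove Theorem~\ref{thm-lagrangian}. We show that holomorphic curves of small area through a certain sphere $S$ in the complement of $\R^n$ are close to halves of real lines. We then compare this with the family of holomorphic spheres that fills a compactified cylinder.

Put $m=n-1\ge2$. Identify $B^{2n}(1)\setminus\R^n$ radially with $X=\C^n\setminus\R^n$, equipped with the Fubini--Study form for which lines have area $1$. Let
\[
Q=\Bigl\{\sum z_j^2=-1\Bigr\},\qquad S=\{i\theta:\theta\in S^m\subset\R^n\}\subset Q .
\]

\begin{lemma}\label{lem-curves}
For each $a<1$ there is a relatively compact neighbourhood $X'\subset X$ of $S$ with the following property, for all sufficiently small $p\in\C^n$. Every closed complex curve in $X'$ of area at most $a$ meets $S+p$ in at most one point, and there its intersection multiplicity with $Q+p$ is one.
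\end{lemma}

\begin{proof}
Otherwise there are counterexamples $C_j$ in domains exhausting $X$, with $p_j\to0$. By Bishop's compactness theorem (see~\cite{Ch}), a subsequence converges to a positive holomorphic $1$-chain $C$ in $X$. It has area at most $a$ and passes through some point $i\theta\in S$.

A complex curve of finite area in $\C^n\setminus\R^n$ that is invariant under conjugation has analytic closure in $\C^n$, by the reflection theorem of Shiffman and Alexander~\cite{Sh,A}. Apply this to the union of the support of $C$ and its conjugate. The closure has finite Fubini--Study area, so it is algebraic~\cite{Ch}, of degree at most $2a<2$. It is therefore the line $\C\theta$.

Each half of this line has area $\frac12$, so $C$ is one half, with multiplicity one. It meets $Q$ only at $i\theta$, and transversally. By continuity of intersection numbers, for large $j$ the curve $C_j$ meets $Q+p_j$ exactly once near $S$, counted with multiplicity. This is a contradiction.
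\end{proof}

Let $V_{k,l}$ be the Stiefel manifold of $l$-frames in $\R^k$. We use the following classical facts (see~\cite{Hu}).
\begin{itemize}
\item The manifold $V_{m+2,2}$ is $(m-1)$-connected. The group $\pi_m(V_{m+2,2})$ is $\Z$ for even $m$ and $\Z/2$ for odd $m$, and is generated by the sphere of frames with a fixed first vector. Stabilization identifies it with $\pi_m(V_{2m+3,m+3})$.
\item The group $\pi_m(U(n))$ vanishes for even $m$, and $\pi_7(U)\to\pi_7(SO)=\Z$ has even image.
\item The only parallelizable spheres of dimension at least two are $S^3$ and $S^7$.
\end{itemize}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-lagrangian}}]
Suppose that $\iota:X\to Z^{2n}(a)$ is a symplectic embedding with $a<1$. Take $X'$ from Lemma~\ref{lem-curves}. Through $\iota$, regard its closure as a subset of $M=S^2\times T^{2m}$, disjoint from $D_\infty=\{\infty\}\times T^{2m}$. Here $S^2$ has area $a$, and the torus is large. Extend the complex structure of $\overline{X'}$ to a generic tame almost complex structure that is split near $D_\infty$.

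As in the proof of the non-squeezing theorem (\cite{Gr}, \cite[Section 9.3]{MS}), the holomorphic spheres in the class of $S^2$ are simple and form a closed $2m$-manifold $\mathcal M_0$. The spheres with one marked point form a bundle ${\rm pr}:\mathcal M_1\to\mathcal M_0$, and the evaluation map $\ev:\mathcal M_1\to M$ has degree one.

Each sphere meets $D_\infty$ once and transversally. The normal coordinate of $D_\infty$ then determines a holomorphic vector field on the sphere with a double zero at that point. Hence the line bundle $L=\ker d\,{\rm pr}$ is trivial outside $\ev^{-1}(D_\infty)$.

After a small translation of $S$ and $Q$, we may assume that $S$ is transverse to $\ev$. Then $N=\ev^{-1}(S)$ is a closed $m$-manifold, and $N\to S$ has odd degree. By Lemma~\ref{lem-curves}, ${\rm pr}|_N$ is an embedding, and $d\ev(L)$ is transverse to $Q$ along $N$.

By general position, $S\times0$ bounds a neatly embedded disc $D$ in $(B^2(a)\times{\rm cube})\times[0,1)\subset(M\setminus D_\infty)\times[0,1)$, transverse to $\ev\times{\rm Id}$. Its normal bundle $\nu$ is trivial of rank $m+2$. Along $S$ it is the sum of the normal bundle of $S$ in $Q$, which is $TS$, and the normal bundle of $Q$, which has the frame $e=(\theta,i\theta)$. This defines a class $[e]\in\pi_m(V_{m+2,2})$. We claim that $[e]$ is divisible by two.

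The manifold $Y=(\ev\times{\rm Id})^{-1}(D)$ is compact of dimension $m+1$, with boundary $N$. The map $F={\rm pr}\times{\rm Id}$ from $Y$ to the $(2m+1)$-manifold $\mathcal M_0\times[0,1)$ is an embedding over a neighbourhood of the boundary. By Whitney's theorem~\cite{W}, a generic perturbation of $F$ relative to the boundary has finitely many singular points, and they are the endpoints of the arcs of double points. So their number is even.

Modulo two, this number is the obstruction to extending $dF|_{\partial Y}$ to an injective bundle map over $Y$. It equals the corresponding obstruction for $L\to(\ev\times{\rm Id})^*\nu$. Indeed, both bundle maps are obtained from $TY\oplus L\to T(\mathcal M_1\times[0,1))|_Y$ by dividing out one summand, on which this map is injective.

Both $L$ and $\nu$ are trivial over $Y$. The latter obstruction is therefore the class in $H_m(V_{m+2,2};\Z/2)=\Z/2$ of the map $N\to V_{m+2,2}$ given by $d\ev|_L$. Projection to the normal bundle of $Q$ shows that this map is homotopic to $e\circ\ev$ rotated by a function $N\to S^1$. The rotation does not affect the homology class, because $H_{m-1}(V_{m+2,2};\Z/2)=0$. As $N\to S$ has odd degree, the claim follows from the Hurewicz theorem.

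If $m$ is odd, the claim gives $[e]=0$. Then the complement $TS$ of $e$ in $\nu|_S$ is trivial, so $m=3$ or $m=7$. Since $n\ne4$, it remains to exclude even $m$ and $m=7$.

Under stabilization, $[e]$ is the class of the frame in $\R^{2m+3}$ formed by $e$ and the standard frame of $TD|_S=TS\oplus\R$. Consider the same construction for the inclusion $X\subset\C^n$ in place of $\iota$, with $D$ a graph over the unit ball of $i\R^n$. Then $\nu=\R\oplus\R^n$, the vector $i\theta$ spans the first summand, and $\theta$ runs over the unit sphere of the second. So for the inclusion, $[e]$ is a generator.

Passing from the inclusion to $\iota$ changes this class by the image of $[d\iota|_S]\in\pi_m(U(n))$ under
\[
\pi_m(U(n))\to\pi_m(SO(2m+3))\to\pi_m(V_{2m+3,m+3}).
\]
By the facts above, this image is zero when $m$ is even or $m=7$. Hence $[e]$ is a generator, which contradicts the claim. Thus $\cyl(X)\ge1$, and the opposite inequality is clear.
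\end{proof}

\begin{thebibliography}{99}

\bibitem{A} H. Alexander. {\it Continuing 1-dimensional subvarieties,} Math. Ann. 191 (1971), 143--144.

\bibitem{B} P. Biran. {\it Lagrangian barriers and symplectic embeddings,} Geom. Funct. Anal. 11 (2001), 407--464.

\bibitem{Ch} E. M. Chirka. Complex Analytic Sets, Kluwer, Dordrecht, 1989.

\bibitem{D} J.-P. Demailly. Complex Analytic and Differential Geometry, online book, 2012.

\bibitem{Gr} M. Gromov. {\it Pseudo holomorphic curves in symplectic manifolds,} Invent. Math. 82 (1985), 307--347.

\bibitem{HKHO1} P. Haim-Kislev, R. Hind, Y. Ostrover. {\it On the existence of symplectic barriers,} Selecta Math. (N.S.) 30 (2024), Paper No. 65.

\bibitem{HKHO2} P. Haim-Kislev, R. Hind, Y. Ostrover. {\it Quantitative results on symplectic barriers,} J. London Math. Soc. 111 (2025), e70144. arXiv:2404.19396.

\bibitem{H} R. Hartshorne. Algebraic Geometry, Springer, New York, 1977.

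\bibitem{Hu} D. Husemoller. Fibre Bundles, 3rd ed., Springer, New York, 1994.

\bibitem{LM} F. Lalonde, D. McDuff. {\it The geometry of symplectic energy,} Ann. of Math. 141 (1995), 349--371.

\bibitem{MP} D. McDuff, L. Polterovich. {\it Symplectic packings and algebraic geometry,} Invent. Math. 115 (1994), 405--434.

\bibitem{MS} D. McDuff, D. Salamon. $J$-holomorphic Curves and Symplectic Topology, 2nd ed., Amer. Math. Soc., Providence, 2012.

\bibitem{R} A. Rieser. {\it Lagrangian blow-ups, blow-downs, and applications to real packing,} J. Symplectic Geom. 12 (2014), 725--789.

\bibitem{SSVZ} K. Sackel, A. Song, U. Varolgunes, J. J. Zhu. {\it On certain quantifications of Gromov's nonsqueezing theorem,} with an appendix by J. Brendel, Geom. Topol. 28 (2024), 1113--1152.

\bibitem{Sh} B. Shiffman. {\it On the continuation of analytic curves,} Math. Ann. 184 (1970), 268--274.

\bibitem{V} A. Vicente. {\it On Lagrangian barriers and applications of non-squeezing,} arXiv:2507.20222.

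\bibitem{W} H. Whitney. {\it The singularities of a smooth $n$-manifold in $(2n-1)$-space,} Ann. of Math. 45 (1944), 247--293.

\end{thebibliography}
\end{document}
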